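\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\GG}{\Gamma}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\hh}{\mathfrak{h}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\ess}{\sigma_{\rm ess}}

\begin{document}
\title{Optimal Schnol theorems for quantum graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We find the least possible growth of a generalized eigenfunction of a quantum graph at an energy that lies in a spectral gap.

For arbitrary self-adjoint vertex conditions, potentials and edge lengths, the growth is governed by an explicit metric built from the transfer matrices of the edges. The bound is attained, up to a constant factor, and gives the exact threshold in Kuchment's Schnol type theorem. For semibounded Hamiltonians, the optimal growth rate is shown to be the Martin function of the complement of the essential spectrum.
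\end{abstract}

\section{Introduction}

A theorem of Schnol \cite{Schnol} (see also \cite{Glazman,Simon}) says that if a Schr\"odinger equation $H\phi=\lambda\phi$ has a non-zero solution of sub-exponential growth, then $\lambda\in\sigma(H)$. Kuchment \cite{Ku} proved this for quantum graphs with arbitrary self-adjoint vertex conditions and with edge lengths in a fixed interval $[l_0,L]$. He remarked that growth at a fixed exponential rate $\kappa$ should give an estimate of $\dist(\lambda,\sigma(H))$. His argument yields a bound of order $\sqrt\kappa$ with an unspecified constant. The aim of this paper is to find the best possible statement of this kind, and to remove the restriction on the lengths.

The article is arranged as follows. Section \ref{S:graphs} fixes the notation. In Section \ref{S:Schnol} we attach to each edge a weight, which depends on $\lambda$ and on a gap $(a,b)\ni\lambda$ and is found by solving a quadratic equation. We prove that, in the metric defined by these weights, the $L^2$-mass of a solution either grows at least as $e^{2r}$ or decays at least as $e^{-2r}$. The operator need not be semibounded. Section \ref{S:chains} shows that the growth $e^{2r}$ is attained on chains with arbitrarily prescribed edges. This determines the exact threshold for the graphs considered in \cite{Ku}. Section \ref{S:semi} treats semibounded operators, for which we find the optimal rate in terms of the whole essential spectrum. This rate is attained by Neumann Laplacians.

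The closest extension of \cite{Ku} known to us is due to Boutet de Monvel, Lenz and Stollmann \cite{BLS}. They allow arbitrary edge lengths, but only Neumann and $\delta$-type conditions with a form-small negative part, and only sub-exponential growth. A criterion of a different kind, by comparison with a ground state, is given in \cite{BP}. Exponential weights have been used in spectral gaps since \cite{CT}; see \cite{BCH}, as well as \cite{AP,Schubert} for semibounded quantum graphs and \cite{JNS,JNSi} for Jacobi matrices. Agmon metrics on quantum graphs are studied in \cite{HM}. We use such weights as well. What is new is the exact solution of the extremal problem on one edge, which makes the estimate optimal. Earlier uses of the Martin function are discussed in Section \ref{S:semi}.

\section{Quantum graphs and their solutions}\label{S:graphs}

Throughout, $\GG$ is an infinite connected metric graph whose vertices have finite degrees. Loops and multiple edges may occur. An edge $e$ is a segment $[0,l_e]$ with $0<l_e<\infty$. We fix a root vertex $o$, write $\rho(x)$ for the distance from $x$ to $o$, and put $B_r=\{\rho\le r\}$. The following hypothesis of \cite{Ku} is imposed only where we say so.

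$\bullet$ {\bf Condition A.} $l_e\in[l_0,L]$ for all $e$, where $0<l_0\le L<\infty$.

Let $\LL u=-u''+qu$, where $q$ is real and integrable on each edge. We denote by $\DD_e$ the space of functions $u$ on $e$ such that $u,u'$ are absolutely continuous and $\LL u\in L^2(e)$. The vector $u[x]=(u(x),u'(x))^T$ is the {\bf Cauchy data} of $u$ at $x$, and $\DD_e^0$ consists of the $u\in\DD_e$ with $u[0]=u[l_e]=0$. We write $W(\xi,\eta)=\xi_1\eta_2-\xi_2\eta_1$.

Let $\vec u(v)$ and $\vec u\,'(v)$ be the vectors of values and of outgoing derivatives of $u$ at a vertex $v$. We impose arbitrary self-adjoint vertex conditions. These can be written \cite{BK} as
$$
P_v\vec u(v)=0,\qquad (I-P_v)\vec u\,'(v)=R_v\vec u(v),
$$
where $P_v$ is an orthogonal projection and $R_v$ is self-adjoint on $\ker P_v$. The {\bf Neumann} (Kirchhoff) conditions ask that $u$ be continuous and that its outgoing derivatives add up to zero.

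Let $H_0$ be the operator $\LL$ on the functions that belong to every $\DD_e$, satisfy the vertex conditions, and vanish off finitely many edges. The Hamiltonian $H$ is any self-adjoint extension of $H_0$.

A {\bf solution} is a function $\phi$ that satisfies the vertex conditions and solves $\LL\phi=\lambda\phi$ on each edge. Here $\lambda\in\RR$. The square integrable solutions form $\ker(H_0^*-\lambda)$. When each ball meets finitely many edges, the {\bf growth rate} of $\phi\ne0$ is
$$
\kappa(\phi)=\liminf_{r\to\infty}\frac1{2r}\log\int_{B_r}|\phi|^2dx\ \in[0,\infty].
$$
The hypothesis of the theorem in \cite{Ku} implies $\kappa(\phi)=0$.

\section{Schnol theorems for arbitrary vertex conditions}\label{S:Schnol}

Fix real numbers $a<\lambda<b$. On a given edge $[0,l]$, let $T_s\in SL_2(\RR)$ be the transfer matrix, which maps $u[0]$ to $u[l]$ when $\LL u=su$. Put
$$
\tau(s,t)=\tfrac12\tr(T_s^{-1}T_t),\qquad
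\alpha=\tau(a,\lambda),\quad\beta=\tau(\lambda,b),\quad\gamma=\tau(a,b).
$$
Note that $\tau$ is symmetric and that $\det(T_s-T_t)=2-2\tau(s,t)$.

\begin{definition}
The edge is {\bf short} if $\tau(a,t)<1$ for all $t\in(a,b]$. The {\bf weight} $w$ of a short edge is the least positive root of
\begin{equation}\label{E:w}
(1-\gamma)\sinh^2w=2(\cosh w-\alpha)(\cosh w-\beta).
\end{equation}
If there is no such root, or if the edge is not short, then $w=\infty$.
\end{definition}

We also use the number $g>0$ given by $g^2=\|y_1\|^2\|y_2\|^2-\langle y_1,y_2\rangle^2$, where $y_1,y_2$ are real solutions of $\LL y=\lambda y$ on the edge with Wronskian $1$. If $q=0$, then $w=w(l)$ and $g=g(l)$ are elementary functions of the length, since
$$
\tau(s,t)=\cos l\sqrt s\,\cos l\sqrt t+\frac{s+t}2\,\frac{\sin l\sqrt s}{\sqrt s}\,\frac{\sin l\sqrt t}{\sqrt t},
\qquad
g(l)^2=\frac{\lambda l^2-\sin^2l\sqrt\lambda}{4\lambda^2}
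$$
(the values at zero energy are obtained by continuity).

Given positive numbers $\omega_e$, let $d(v)$ be the distance from $o$ to the vertex $v$ when each edge $e$ is given the length $\omega_e$. Let $\GG_r$ be the union of the edges with both ends in $\{d\le r\}$. We call the family $\omega$ {\bf complete} if it is bounded and all the sets $\{d\le r\}$ are finite.

\begin{theorem}\label{T:main}
Let $\omega$ be a complete family with $\omega_e\le w_e$ for all $e$. Suppose that the spectral projection of $H$ for $(a,b)$ has finite rank. Then every solution $\phi$ satisfies one of the following:
\begin{itemize}
\item[(a)] $\displaystyle\liminf_{r\to\infty}e^{-2r}\int_{\GG_r}|\phi|^2dx>0$;
\item[(b)] $\phi\in D(H)$ and $\displaystyle\int_{\GG\setminus\GG_r}|\phi|^2dx=O(e^{-2r})$.
\end{itemize}
In particular, if some solution $\phi\neq0$ violates (a), then $(a,b)$ meets $\sigma(H)$.
\end{theorem}

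For the graphs of \cite{Ku} this has the following form.

\begin{corollary}\label{C:A}
Assume Condition A and $q=0$. Let $\phi\ne0$ be a solution and $\kappa=\kappa(\phi)$. If
\begin{equation}\label{E:kstar}
\kappa<\kappa_*:=\inf_{l_0\le l\le L}\frac{w(l)}l,
\end{equation}
then $(a,b)$ meets $\sigma(H)$. This becomes false if $\kappa_*$ is replaced by any larger number. Moreover,
\begin{equation}\label{E:dist}
\dist(\lambda,\sigma(H))\le\max_{l_0\le l\le L}\frac{e^{\kappa l}-1}{g(l)}.
\end{equation}
If $\phi\notin L^2(\GG)$, then (\ref{E:dist}) holds with $\ess(H)$ in place of $\sigma(H)$.
\end{corollary}

In the sub-exponential case we obtain a Schnol theorem for general lengths, potentials and vertex conditions.

\begin{corollary}\label{C:sub}
Suppose that the family $\omega_e=\min(1,g_e)$ is complete. If a solution $\phi\ne0$ satisfies $\liminf_{r\to\infty}r^{-1}\log\int_{\GG_r}|\phi|^2dx=0$, then $\lambda\in\sigma(H)$. If in addition $\phi\notin L^2(\GG)$, then $\lambda\in\ess(H)$.
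\end{corollary}

The proofs use the quadratic form
$$
Q(u)=\|(\LL-c)u\|^2-\delta^2\|u\|^2,\qquad c=\frac{a+b}2,\quad\delta=\frac{b-a}2,
$$
which is non-negative on $D(H)$ exactly when $(a,b)$ is free of spectrum. Put $\Lambda=(\lambda-a)(b-\lambda)$. If $\LL\phi=\lambda\phi$ on an edge, then $Q(\phi)=-\Lambda\|\phi\|^2$ there. For such $\phi$ and real $\theta_0,\theta_1$, define
$$
m(\theta_0,\theta_1;\phi)=\inf\{Q(u):\ u\in\DD_e,\ u[0]=\theta_0\phi[0],\ u[l]=\theta_1\phi[l]\}.
$$
This quantity may equal $-\infty$. It is homogeneous of degree two in $(\theta_0,\theta_1)$. Below, $u_s$ always denotes a solution of $\LL u=su$ on the edge.

\begin{lemma}\label{L:edge}
(i) If $|\log\mu|<w$, then $m(1,\mu;\phi)<0$ for all $\phi\ne0$.

(ii) Let $w<\infty$ and $\mu=e^{\pm w}$. Then $\alpha,\beta<1$, the form $Q$ is positive on $\DD_e^0\setminus\{0\}$, and $m(1,\mu;\phi)\le0$ for all $\phi$. Equality holds for some real $\phi\ne0$, and for this $\phi$ the infimum is attained at a sum $u_a+u_b$ of real orthogonal solutions.
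\end{lemma}

\begin{proof}
For real solutions, Green's formula reads
\begin{equation}\label{E:Green}
(t-s)\int_eu_su_t\,dx=W(u_s[0],u_t[0])-W(u_s[l],u_t[l]).
\end{equation}

{\em Step 1. If $Q\ge0$ on $\DD_e^0$, then $\tau(s,t)<1$ whenever $a\le s<t\le b$ and $(s,t)\ne(a,b)$.}

Suppose that $\tau(s,t)=1$. Then some non-zero $u_s,u_t$ have the same Cauchy data at both ends, and they are orthogonal by (\ref{E:Green}). Hence $u_s-u_t\in\DD_e^0$ and
$$
Q(u_s-u_t)=(s-a)(s-b)\|u_s\|^2+(t-a)(t-b)\|u_t\|^2<0,
$$
a contradiction. So $1-\tau$ has constant sign on this connected set of pairs. By (\ref{E:Green}), $2-2\tau(s,t)=\det(I-T_s^{-1}T_t)$ equals $(t-s)^2$ times the determinant of the bilinear form $\int u_su_t$ in the initial data. That determinant tends to a Gram determinant as $t\to s$, so the sign is positive.

{\em Step 2. On a short edge, $Q>0$ on $\DD_e^0\setminus\{0\}$.}

Put $c_t=(a+t)/2$ and $\delta_t=(t-a)/2$. Let $\nu(t)$ be the minimum of $\|(\LL-c_t)k\|$ over unit vectors $k\in\DD_e^0$. It is attained, by compactness. It is continuous in $t$, and $\nu(a)>0$. If the claim fails, then $\nu(t)=\delta_t$ for some $t\in(a,b]$. Let $k$ be a minimizer and $f=(\LL-c_t)k$. The Euler--Lagrange equation says that $f\in\DD_e$ and $(\LL-c_t)f=\delta_t^2k$. Thus $f+\delta_tk$ and $f-\delta_tk$ are distinct solutions, at the energies $t$ and $a$, with the same Cauchy data at both ends. This gives $\tau(a,t)=1$, which is excluded.

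{\em Step 3. Proof of the lemma for a short edge.}

The matrix $T_a-T_b$ is invertible. So any Cauchy data at the two ends are those of a unique function $u=u_a+u_b$. Since $(\LL-c)^2u=\delta^2u$, we have $Q(u+k)=Q(u)+Q(k)$ for $k\in\DD_e^0$. Hence $u$ is the minimizer, and $m(1,\mu;\cdot)$ is a Hermitian form with real coefficients. It suffices to consider real $\phi$, and then $Q(u)=-4\delta^2\int u_au_b$.

Put $A=T_\lambda^{-1}T_a$, $B=T_\lambda^{-1}T_b$, $\xi=\phi[0]$, $x=u_a[0]$, $y=u_b[0]$. The conditions on $u$ are $x+y=\xi$ and $Ax+By=\mu\xi$. So $y=(B-A)^{-1}(\mu-A)\xi$, and (\ref{E:Green}) gives
$$
m(1,\mu;\phi)=-2\delta\big(W(\xi,y)-W(\mu\xi,By)\big)=2\delta\,W(\xi,N\xi),
$$
where $N=(\mu B-I)(B-A)^{-1}(\mu-A)$. We have $\tr A=2\alpha$, $\tr B=2\beta$, $\tr A^{-1}B=2\gamma$, and $(B-A)^{-1}=(B^{-1}-A^{-1})/(2-2\gamma)$. Therefore
$$
\tr N=\mu^2-1,\qquad\det N=\frac{(\mu^2-2\alpha\mu+1)(\mu^2-2\beta\mu+1)}{2-2\gamma}.
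$$
With $\mu=e^t$, the determinant of the quadratic form $W(\xi,N\xi)$ is
$$
\det N-\tfrac14(\tr N)^2=\mu^2\Big(\frac{2(\cosh t-\alpha)(\cosh t-\beta)}{1-\gamma}-\sinh^2t\Big).
$$
At $t=0$ the form is negative definite, since $m(1,1;\phi)\le Q(\phi)$. It remains so for $|t|<w$. At $t=\pm w$ it is semidefinite and degenerate. For a null vector, $Q(u)=0$ means that $u_a\perp u_b$. Steps 1 and 2 give the remaining claims of (ii).

{\em Step 4. Proof of (i) for an edge that is not short.}

If $Q(k)<0$ for some $k\in\DD_e^0$, then $m=-\infty$. Otherwise Step 1 shows that $\alpha,\beta<1$ and $\gamma=1$, and that the edge is short for every interval $(a,b')$ with $\lambda<b'<b$. By (\ref{E:w}), the corresponding weights tend to $\infty$ as $b'\to b$. So for some $b'$, Step 3 provides a function $u$ with the required data on which the form associated with $(a,b')$ is negative. Finally,
$$
Q(u)=\|(\LL-a)u\|^2-(b-a)\re\langle(\LL-a)u,u\rangle,
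$$
so the inequality $Q(u)<0$ persists when $b$ increases.
\end{proof}

The inequality $Q(u)<0$ likewise persists when $a$ decreases. Hence Lemma \ref{L:edge} implies that $w$ does not decrease when $(a,b)$ is enlarged. Let $\delta_-$ and $\delta_+$ be the smaller and the larger of $\lambda-a$ and $b-\lambda$.

\begin{lemma}\label{L:cut}
(i) $w\ge\log(1+\delta_-g)$. If $\delta_+g<1$, then $w\le-\log(1-\delta_+g)$.

(ii) Let $\omega\le\min(w,\Omega)$, $\theta_0,\theta_1\in[0,t]$ and $|\theta_0-\theta_1|\le t\omega$. Then there is $u\in\DD_e$ with $u[0]=\theta_0\phi[0]$, $u[l]=\theta_1\phi[l]$ and
$$
\|u\|+\|(\LL-\lambda)u\|\le Ct\|\phi\|,
$$
where $C$ depends only on $a,\lambda,b,\Omega$.
\end{lemma}

\begin{proof}
Take real orthonormal solutions $y_1,y_2$ at the energy $\lambda$. Their Wronskian is $\pm1/g$, and we choose the plus sign. The solution of $(\LL-\lambda)h=f$, $h[0]=0$, is
$$
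Kf(x)=g\int_0^x\big(y_1(x)y_2(s)-y_2(x)y_1(s)\big)f(s)\,ds.
$$
The Hilbert--Schmidt norm of $K$ is $g$. At $x=l$, the function $Kf$ has the Cauchy data of the solution $g(\langle f,y_2\rangle y_1-\langle f,y_1\rangle y_2)$. This solution has norm at most $g\|f\|$, with equality when $f$ is in the span of $y_1,y_2$. So for each $\phi$ there is $h$ with
$$
h[0]=0,\quad h[l]=\phi[l],\quad\|(\LL-\lambda)h\|=\|\phi\|/g,\quad\|h\|\le\|\phi\|.
$$

(i) By monotonicity we may assume that $\lambda=c$, so that $\delta_\pm=\delta$. Suppose that $w<\log(1+\delta g)$. Put $\mu=e^{-w}$ and $u=\phi-(1-\mu)h$. Then
$$
\|(\LL-\lambda)u\|=(1-\mu)\|\phi\|/g<\delta\mu\|\phi\|\le\delta\|u\|
$$
for every $\phi\ne0$, which contradicts Lemma \ref{L:edge}(ii).

Now let $\delta g<1$ and $\mu=1/(1-\delta g)$. Any $u$ with the data $\phi[0]$, $\mu\phi[l]$ equals $\phi+Kf$, where $f=(\LL-\lambda)u$ and $(\mu-1)\|\phi\|\le g\|f\|$. Hence $\|u\|\le\|\phi\|+g\|f\|\le\|f\|/\delta$, that is, $Q(u)\ge0$. By Lemma \ref{L:edge}(i), $w\le\log\mu$.

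(ii) If $\delta_+g\le1/2$, then $\omega\le2\delta_+g$ by (i). Otherwise $\omega\le\Omega\le2\Omega\delta_+g$. So $u=\theta_0\phi+(\theta_1-\theta_0)h$ has the required properties.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
There is $R_0$ such that $Q(u)\ge0$ for all $u\in D(H_0)$ vanishing on $\GG_{R_0}$. Otherwise we could find infinitely many functions in $D(H_0)$, supported on disjoint sets of edges, with $Q<0$. Then $Q$ would be negative on an infinite-dimensional subspace of $D(H)$, against the assumption of finite rank.

Let $\Omega=\sup\omega_e$, and take $R_0+1+\Omega<R<R'<R''-\Omega$. Let $\chi$ rise linearly from $0$ to $1$ on $[R_0,R_0+1]$, and let $\eta$ fall linearly from $1$ to $0$ on $[R'',R''+1]$. Both are constant on either side of these intervals. Put
$$
f(s)=\chi(s)\,\eta(s)\min\big(e^s,\ e^R,\ e^{R+R'-s}\big),\qquad\theta(v)=f(d(v)).
$$
A function whose Cauchy data at each vertex $v$ are $\theta(v)$ times those of $\phi$ satisfies the vertex conditions. We take it to be zero on the edges where $\theta$ vanishes at both ends, and we minimize $Q$ separately on each of the finitely many other edges. This gives
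\begin{equation}\label{E:sum}
\sum_em_e\ge0.
\end{equation}
Here the sum is over the latter edges, and $m_e=m(\theta(v),\theta(v');\phi|_e)$ for an edge from $v$ to $v'$. We split the sum into three parts.

The edges with an end in $\{d<R_0+1\}$ contribute at most a constant $C_0$ that does not depend on $R,R',R''$.

The edges with an end in $\{d>R''\}$ lie in $\GG_{R''+1+\Omega}$. On $[R''-\Omega,\infty)$, both $f$ and $|f'|$ are bounded by $t=2e^{R+R'-R''+\Omega}$. By Lemma \ref{L:cut}(ii), each of these edges has $m_e\le Ct^2\int_e|\phi|^2$.

On every other edge, $|\log\theta(v)-\log\theta(v')|\le\omega_e\le w_e$, so $m_e\le0$ by Lemma \ref{L:edge}. If both ends are in $\{R\le d\le R'\}$, we can test with $u=e^R\phi$ and get $m_e\le-\Lambda e^{2R}\int_e|\phi|^2$.

Thus (\ref{E:sum}) yields
$$
\Lambda e^{2R}\int_{\GG_{R'}\setminus\GG_{R+\Omega}}|\phi|^2dx\le C_0+C e^{2(R+R')}e^{-2R''}\int_{\GG_{R''+1+\Omega}}|\phi|^2dx.
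$$
If (a) fails, the last term tends to zero along a sequence $R''\to\infty$. Letting then $R'\to\infty$, we obtain the estimate in (b).

It remains to check that every square integrable solution lies in the domain of the closure $\overline{H_0}$. Take $\theta=\eta(d)$. Let $u=\phi$ on $\GG_{R''}$, and let $u$ be given by Lemma \ref{L:cut}(ii), with $t=1$, on the remaining edges where $\theta$ is not zero at both ends. Put $u=0$ elsewhere. Then $u\in D(H_0)$ and
$$
\|u-\phi\|+\|(\LL-\lambda)u\|\le C\|\phi\|_{L^2(\GG\setminus\GG_{R''})}\to0 .
$$
This step uses no assumption on the spectrum.
\end{proof}

\begin{proof}[Proof of Corollaries \ref{C:A} and \ref{C:sub}]
Under (\ref{E:kstar}), take $\kappa<\kappa'<\kappa_*$ and $\omega_e=\kappa'l_e$. Then $\GG_{\kappa'r}\subset B_{r+L}$, so (a) fails and Theorem \ref{T:main} applies. If $\delta$ exceeds the right side of (\ref{E:dist}), then (\ref{E:kstar}) holds for the interval $(\lambda-\delta,\lambda+\delta)$, by Lemma \ref{L:cut}(i). So this interval meets $\sigma(H)$. If $\phi\notin L^2$, its spectral projection has infinite rank, so its closure meets $\ess(H)$. The optimality of $\kappa_*$ follows from Theorem \ref{T:chain} below, applied to identical edges of length $l$ with $w(l)<\infty$: there $\kappa(\phi)\le w(l)/l$.

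For Corollary \ref{C:sub}, use the interval $(\lambda-\delta,\lambda+\delta)$ with any $\delta>0$ and the family $\log(1+\delta)\min(1,g_e)$. This family is at most $\log(1+\delta g_e)\le w_e$.
\end{proof}

\begin{remark}
\begin{enumerate}
\item The upper bound on the lengths in Condition A is not needed. If $l_e\ge l_0$, one can insert Neumann vertices of degree two and apply Corollary \ref{C:A} with $L=2l_0$.
\item By Lemma \ref{L:cut}(i) and Theorem \ref{T:chain}, the distance $\max_l(1-e^{-\kappa l})/g(l)$ does occur with a solution of growth rate at most $\kappa$. So the best bound in (\ref{E:dist}) is $\kappa\max_l l/g(l)+O(\kappa^2)$ as $\kappa\to0$.
\item For $q=0$ and small $l$ one has $g(l)=l^2/\sqrt{12}+O(l^4)$. So small edges are counted with their squared lengths. For $\delta$-interactions on a line, the condition $\sum l_e^2=\infty$ is known as a test for self-adjointness \cite{KM}.
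\end{enumerate}
\end{remark}

\section{Chains on which the bound is attained}\label{S:chains}

We now show that neither the weights nor alternative (a) of Theorem \ref{T:main} can be improved.

\begin{theorem}\label{T:chain}
Let $e_n$, $n\in\ZZ$, be any edges, with any potentials, whose weights satisfy $\sup w_n<\infty$ and $\sum_{n\ge0}w_n=\sum_{n<0}w_n=\infty$. They can be joined in this order into a line, by self-adjoint vertex conditions, so that $H_0$ is essentially self-adjoint, $\sigma(H)\cap(a,b)=\emptyset$, and some solution $\phi\ne0$ satisfies
$$
\int_{\GG_r}|\phi|^2dx\le\frac{b-a}\Lambda\,e^{2r},\qquad r\ge0.
$$
Here $\GG_r$ is defined by the family $\omega_n=w_n$.
\end{theorem}

\begin{proof}
Consider first one edge. Take $\mu=e^w$ and $\phi,u_a,u_b$ as in Lemma \ref{L:edge}(ii). Let $x,y$ be the Cauchy data of $u_a,u_b$ at $0$, and $x^+,y^+$ their data at $l$. Then
$$
x+y=\phi[0],\qquad x^++y^+=\mu\phi[l],\qquad W(x,y)=W(x^+,y^+)=:W_e,
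$$
the last equality by (\ref{E:Green}).

No self-adjoint boundary value problem for $\LL$ on this edge has three eigenvalues in $[a,b]$. Indeed, $\DD_e^0$ has codimension two in the domain of such a problem. It would thus contain a non-zero combination $k$ of three eigenfunctions. But then $Q(k)\le0$, contrary to Lemma \ref{L:edge}(ii).

We claim that $W_e\ne0$. If $u_b=0$, then $T_\lambda^{-1}T_a$ has the eigenvalue $\mu$, so $\alpha=\cosh w>1$, which is false. Likewise $u_a\ne0$. If $W_e=0$, then $x,y$ are multiples of $\phi[0]$, and $x^+,y^+$ are multiples of $\phi[l]$. So $a,\lambda,b$ are eigenvalues of one problem with separated boundary conditions, which is impossible.

Let $U\in SL_2(\RR)$ map $x^+,y^+$ to $x,y$, and put $\Delta(s)=\tr(UT_s)$. The eigenvalues of the two self-adjoint problems $v[0]=\pm Uv[l]$ are the roots of $\Delta(s)=\pm2$. The problem with the plus sign has the eigenvalues $a$ and $b$, and so it has none in between. Also $UT_\lambda\phi[0]=\mu^{-1}\phi[0]$, so $\Delta(\lambda)=2\cosh w$. Hence $\Delta>2$ on $(a,b)$. The problem with the minus sign therefore has no eigenvalues in $(a,b)$, and
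\begin{equation}\label{E:anti}
Q(v)\ge0\quad\mbox{whenever }v[0]=-Uv[l].
\end{equation}

Now let $v\in\DD_e$ be real, with $v[0]=s_0x+t_0y$ and $v[l]=s_1x^++t_1y^+$. Write $v=s_0u_a+t_0u_b+k$, and put $s=s_1-s_0$, $t=t_1-t_0$. Then $k[0]=0$ and $k[l]=sx^++ty^+$. For the bilinear form of $Q$, integration by parts gives
$$
Q(u_a,k)=-\delta\int_eu_a(\LL-a)k\,dx=\delta W_et,\qquad
Q(u_b,k)=\delta\int_eu_b(\LL-b)k\,dx=\delta W_es.
$$
Since $Q$ vanishes on the span of $u_a,u_b$, we get
$$
Q(v)=2\delta W_e(s_0t+t_0s)+Q(k).
$$
The same formula and (\ref{E:anti}), applied to $k-(su_a+tu_b)/2$, show that $Q(k)\ge2\delta W_est$. Hence
\begin{equation}\label{E:tele}
Q(v)\ge2\delta W_e(s_1t_1-s_0t_0).
\end{equation}
For $v=\phi$ we have $s_0=t_0=1$ and $s_1=t_1=e^{-w}$, so
\begin{equation}\label{E:mass}
\Lambda\|\phi\|^2\le2\delta W_e(1-e^{-2w}).
\end{equation}
In particular $W_e>0$, and we rescale $\phi$ so that $W_e=1$.

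We do this on each $e_n$, and mark the resulting objects with the index $n$. Let $U_n\in SL_2(\RR)$ map $x_n^+,y_n^+$ to $x_{n+1},y_{n+1}$. We join the edges by the conditions $v|_{e_{n+1}}[0]=U_n\,v|_{e_n}[l_{e_n}]$. They are self-adjoint because $U_n$ is real and preserves $W$.

For real $v\in D(H_0)$, the right sides of (\ref{E:tele}) add up to zero. As $H_0$ is real, $Q\ge0$ on all of $D(H_0)$. So $\|(\overline{H_0}-\lambda)v\|\ge\delta_-\|v\|$. By the last step in the proof of Theorem \ref{T:main}, $\ker(H_0^*-\lambda)\subset D(\overline{H_0})$, and hence this kernel is trivial. Thus $\overline{H_0}$ is self-adjoint and has no spectrum in $(a,b)$.

Finally, let $c_0=1$ and $c_{n+1}=c_ne^{-w_n}$. The function equal to $c_n\phi_n$ on $e_n$ is a solution. By (\ref{E:mass}), its mass on $e_n$ is at most $2\delta\Lambda^{-1}(c_n^2-c_{n+1}^2)$. We place the root at the initial point of $e_0$. Then $c_n\le e^r$ whenever $e_n\subset\GG_r$, and the sum over these edges telescopes to the stated bound.
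\end{proof}

\begin{remark}
The theorem of \cite{Ku} fails without the lower bound on the lengths, even for solutions of polynomial growth. Take $q=0$, $(a,b)=(\lambda-\delta,\lambda+\delta)$, and $l_n=(|n|+n_0)^{-1/2}$ with $n_0$ large. By Lemma \ref{L:cut}(i), $w_n=\delta/(\sqrt{12}\,|n|)+O(n^{-2})$. The ball $B_r$ meets $O(r^2)$ edges. So Theorem \ref{T:chain} gives a solution with $\int_{B_r}|\phi|^2=O(r^{2\delta/\sqrt3})$, although $\dist(\lambda,\sigma(H))\ge\delta$. A change of metric, as in Corollary \ref{C:sub}, is therefore necessary.
\end{remark}

\section{Semibounded Hamiltonians}\label{S:semi}

If $H$ is bounded below, one can keep the original metric, however small the edges are, and use all the gaps at once. Bounds by potential theory are classical for band matrices \cite{DMS}. For Schr\"odinger operators on a half-line with uniformly locally integrable potentials, Eichinger and Luki\'c \cite{EL} showed that the Martin function of the essential spectrum $E$ bounds from below the growth of the Dirichlet solution at energies outside $[\min E,\infty)$. The Dirac case is in \cite{EGL}. We take from these works the idea of using the Martin function. The proof below needs neither one-dimensionality nor any bound on the potential.

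A {\bf finite-gap set} is a set $F=[b_0,\infty)\setminus\bigcup_{j=1}^n(a_j,b_j)$, where $b_0<a_1<b_1<\dots<b_n$. Its Martin function is
$$
M_F(z)=\Bigg|\operatorname{Im}\int_{b_0}^z\frac{\prod_j(s-c_j)\,ds}{2\sqrt{(s-b_0)\prod_j(s-a_j)(s-b_j)}}\Bigg|,
$$
where the $c_j\in(a_j,b_j)$ make the integrals over the gaps vanish. This function is continuous on $\CC$, zero on $F$, and positive and harmonic off $F$. It satisfies $M_F(z)-\re\sqrt{-z}\to0$ as $z\to\infty$. It depends continuously on the endpoints of $F$, and it decreases when $F$ grows. For a closed set $E\subset\RR$ that is bounded below, and for $\lambda\notin E$, we put
$$
M_E(\lambda)=\sup\{M_F(\lambda):\ F\supset E\mbox{ is a finite-gap set}\}\in(0,\infty].
$$

\begin{theorem}\label{T:Martin}
Suppose that each ball meets finitely many edges and that $H_0$ is bounded below. Then $H_0$ is essentially self-adjoint. If $\ess(H)\subset E$ and $\lambda\notin E$, then every solution $\phi\notin L^2(\GG)$ satisfies
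$$
\kappa(\phi)\ge M_E(\lambda).
$$
\end{theorem}

The self-adjointness is a statement of Glazman--Povzner--Wienholtz type (compare \cite{KMN}), and we include its short proof. The bound is optimal for every $E$. Since a constant potential shifts the spectrum, it is enough to show this for $E\subset[0,\infty)$.

\begin{theorem}\label{T:sharp}
Let $E\subset[0,\infty)$ be closed and $\lambda\in\RR\setminus E$. There is a graph as in Theorem \ref{T:Martin}, with $q=0$ and Neumann conditions, such that $\ess(H)\subset E$ and some solution $\phi\notin L^2(\GG)$ has $\kappa(\phi)=M_E(\lambda)$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{T:Martin}]
Adding a constant to $q$, we may assume that $H_0\ge0$. Consider the form
$$
\hh[u,f]=\int_\GG(u'\bar f'+qu\bar f)\,dx+\sum_v\langle R_v\vec u(v),\vec f(v)\rangle
$$
on the compactly supported functions that are in $H^1$ on each edge and satisfy $P_v\vec u(v)=0$. These functions are $H^1$-limits of elements of $D(H_0)$ with supports in a fixed compact set, so $\hh\ge0$. Let $u$ belong to every $\DD_e$ and satisfy the vertex conditions. If $\theta$ is a real compactly supported Lipschitz function on $\GG$, integration by parts gives
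\begin{equation}\label{E:IMS}
0\le\hh[\theta u,\theta u]=\re\langle\LL u,\theta^2u\rangle+\|\theta'u\|^2.
\end{equation}
If $u,\LL u\in L^2$, the right side is also non-negative for bounded Lipschitz $\theta$, as one sees by cutting off at infinity. With $\theta=1$ this shows that $\ker(H_0^*+1)=0$. So $H=\overline{H_0}\ge0$.

Suppose that $\kappa(\phi)<M_E(\lambda)$. Choose a finite-gap set $F$ that contains $E$ in its interior and is such that $M=M_F$ satisfies $M(\lambda)>\kappa(\phi)$. The spectral subspace $\mathcal N$ of $H$ for $\RR\setminus F$ is finite-dimensional. Let $f\perp\mathcal N$ be a unit vector supported in a ball $B_{r_0}$. Then $u_z=(H-z)^{-1}f$ extends analytically to $\CC\setminus F$, and $\|u_z\|\le1/\dist(z,F)$.

\begin{lemma}\label{L:PL}
If $\kappa'<M(\lambda)$, then $\|u_\lambda\|_{L^2(\GG\setminus B_r)}=O(e^{-\kappa'r})$.
\end{lemma}

{\em Proof of the lemma.} Fix $r>0$. The function $S(z)=\log\|u_z\|_{L^2(\GG\setminus B_{r_0+r})}$ is subharmonic off $F$. For large $t$, apply (\ref{E:IMS}) to $u=u_{-t^2}$ and
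$$
\theta=\exp\big((t-1)\min((\rho-r_0)_+,r)\big).
$$
This gives $(t^2-(t-1)^2)\|\theta u\|^2\le\|\theta u\|$. Hence $\|\theta u\|\le1$ and $S(-t^2)\le-(t-1)r$.

Fix $0<\epsilon<\min(1,M(\lambda))$. Choose $T$ so large that $-T^2<\min(\lambda,b_0)$ and $(1-\epsilon)M(-t^2)\le t-1$ for $t\ge T$. Let
$$
G=\{M>\epsilon\}\setminus(-\infty,-T^2],\qquad\tilde S=S+r(1-\epsilon)(M-\epsilon).
$$
Since $M$ is uniformly continuous, $\overline G$ is at a positive distance from $F$. So $S\le C_\epsilon$ on $\overline G$, where $C_\epsilon\ge0$ does not depend on $r$. It follows that $\tilde S\le C_\epsilon$ on $\partial G$.

The function equal to $\max(\tilde S,C_\epsilon)$ in $G$ and to $C_\epsilon$ elsewhere is therefore subharmonic on $\CC$. It is $O(|z|^{1/2})$ at infinity, and it equals $C_\epsilon$ on the real axis outside a compact set. By the Phragm\'en--Lindel\"of principle in the two half-planes it is bounded, and so it is constant. Thus $S(\lambda)\le C_\epsilon-r(1-\epsilon)(M(\lambda)-\epsilon)$. As $\epsilon$ is arbitrarily small, the lemma follows.

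Now let $u=u_\lambda$ and $r>r_0+1$. Let $\theta$ fall linearly in $\rho$ from $1$ to $0$ on $\{r\le\rho\le r+1\}$, and be constant on either side. Let $\chi$ be a $1$-Lipschitz function with values in $[0,1]$ that equals $1$ on this shell and vanishes off $Z_r=\{r-1\le\rho\le r+2\}$. The equations for $u$ and $\phi$ give
\begin{align*}
\langle f,\phi\rangle&=\hh[u,\theta\phi]-\hh[\theta u,\phi]=\int_\GG\theta'(u'\bar\phi-u\bar\phi')\,dx\\
&=\hh[\chi u,\theta\chi\phi]-\hh[\theta\chi u,\chi\phi].
\end{align*}
On $Z_r$, both $u$ and $\phi$ solve the homogeneous equation. The Cauchy--Schwarz inequality for $\hh$, together with (\ref{E:IMS}), therefore gives
$$
|\langle f,\phi\rangle|\le C\|u\|_{L^2(Z_r)}\|\phi\|_{L^2(Z_r)},
$$
with $C$ independent of $r$. By Lemma \ref{L:PL}, the right side tends to zero along a sequence $r\to\infty$. So $\phi$ annihilates every compactly supported $f\perp\mathcal N$. Since $\dim\mathcal N<\infty$, this forces $\phi\in\mathcal N\subset L^2(\GG)$, a contradiction.
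\end{proof}

\begin{proof}[Proof of Theorem \ref{T:sharp}]
We use the following standard facts about finite-gap potentials \cite{IM}, \cite[Ch.~1]{GH}. For every finite-gap set $F\subset[0,\infty)$ there is a smooth, even, quasi-periodic $V$ with these properties:
\begin{itemize}
\item the operator $-d^2/dx^2+V$ on $\RR$ has spectrum $F$;
\item for real $\lambda\notin F$, the transfer matrix from $x'$ to $x$ has norm at most $Ce^{M_F(\lambda)|x-x'|}$;
\item the even solution of $\psi''=V\psi$, $\psi(0)=1$, has $\inf\psi>0$, and $\psi'/\psi$ is bounded.
\end{itemize}
(One places the Dirichlet eigenvalues at $x=0$ at the ends of the gaps.) Since $V$ is even, the Dirichlet and Neumann problems on a half-line have their spectra in $F$.

Let $F_n=\{s\ge0:\dist(s,E)\le1/n\}\cup[n,\infty)$. We consider only $n$ so large that $\lambda\notin F_n$, and denote the corresponding functions by $V_n,\psi_n$. Note that $M_{F_n}(\lambda)\le M_E(\lambda)$.

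Divide $[0,\infty)$ into consecutive intervals $I_n=[x_n,x_n+L_n)$, and put $p(x)=N_n\psi_n(x-x_n)^2$ on $I_n$. The constants are chosen successively: first $N_n$, then $L_n$, then $N_{n+1}$, and so on. Each is taken large enough for the requirements below. Let $A_p=-p^{-1}\frac d{dx}p\frac d{dx}$ be the operator of the form $\int p|u'|^2$ in $L^2(p\,dx)$. In the variables $Y=\sqrt p\,u$ and $Z=\sqrt p\,u'$, it acts on $I_n$ as $-Y''+V_n(x-x_n)Y$. We have $Z=Y'-(\psi_n'/\psi_n)Y$, and
\begin{equation}\label{E:jump}
Y(x_n-)=\frac{Y(x_n+)}{j_n},\qquad Y'(x_n+)=Z(x_n+)=\frac{Z(x_n-)}{j_n},
\end{equation}
where $j_n^2=p(x_n+)/p(x_n-)$ is as large as we wish.

{\em Step 1: $\ess(A_p)\subset E$.} Let $S_n$ be $-d^2/dx^2+V_n$ on $[0,L_n]$, with the Neumann condition at $0$ and the Dirichlet condition at $L_n$. Take for $L_n$ a large almost period, so that $|V_n(L_n-x)-V_n(x)|\le1/(2n)$ for all $x$. Split an eigenfunction of $S_n$ with an eigenvalue $s\le n$ into a left and a right part, using a partition of unity whose first two derivatives are $O(1/L_n)$. One of the parts carries at least half of the norm. It is an approximate eigenfunction of the Neumann or, after reflection, the Dirichlet half-line problem. So $\dist(s,F_n)\le1/n$ if $L_n$ is large. Each $S_n$ has compact resolvent, and hence $\ess(\bigoplus S_n)\subset E$.

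The one-sided Cauchy data of $Y$ at $x_n$ are bounded by the graph norm of $Y$ near $x_n$, with a constant that depends only on $V_{n-1}$ and $V_n$. Subtract from $Y\in D(A_p)$ multiples of fixed smooth bumps on the two sides of each $x_n$, so as to make $Y(x_n-)=Y'(x_n+)=0$. By (\ref{E:jump}), this correction is a compact operator in the graph norms, provided that $j_n\to\infty$ fast enough. It thus turns singular Weyl sequences of $A_p$ into singular Weyl sequences of $\bigoplus S_n$.

{\em Step 2: integer weights.} Let $\epsilon_n\le1/(2n)$ be a small positive number, depending only on $n$, $V_n$ and $\lambda$. Take $N_n$ so large that $p\ge2/\epsilon_n$ on $I_n$. Then there is a step function $\tilde p$ with positive integer values such that, on $I_n$, it has finitely many steps, each of length at most $1/n$, and $|\tilde p/p-1|\le\epsilon_n$.

If $u=(A_p+1)^{-1}f$ and $\tilde u=(A_{\tilde p}+1)^{-1}f$, then for all $k$ in the common form domain
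$$
\int\tilde p\,\big((u-\tilde u)'\bar k'+(u-\tilde u)\bar k\big)\,dx=\int(\tilde p-p)\big(u'\bar k'+(u-f)\bar k\big)\,dx.
$$
On bounded intervals, the maps $f\mapsto u$, $f\mapsto u'$ and the embedding of the form domain into $L^2$ are compact. Also $\tilde p/p\to1$ at infinity. So the difference of the two resolvents is compact, and $\ess(A_{\tilde p})\subset E$.

{\em Step 3: growth.} We may assume that $M_E(\lambda)<\infty$. For a solution of $-(\tilde pu')'=\lambda\tilde pu$, put $Y=\sqrt p\,u$ and $Z=\tilde pu'/\sqrt p$. On $I_n$,
$$
Y'=\frac{\psi_n'}{\psi_n}Y+\frac p{\tilde p}Z,\qquad Z'=-\frac{\psi_n'}{\psi_n}Z-\lambda\frac{\tilde p}pY.
$$
This is an $O(\epsilon_n)$ perturbation of a system whose transfer matrices are bounded by $C_ne^{M_E(\lambda)|x-x'|}$. If $\epsilon_n$ is small enough, Gronwall's inequality gives, for all solutions with normalized initial data,
$$
\int_0^{x_n+L_n}\tilde p|u|^2dx\le K_nL_ne^{2(M_E(\lambda)+1/n)L_n}.
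$$
Here $K_n$ does not depend on $L_n$, and we require $L_n\ge n\max(1,\log K_n)$.

{\em Step 4: the graph.} Extend $\tilde p$ to an even function on $\RR$. Put vertices at the ends of its steps, with the root at $0$, and replace each step by $\tilde p$ parallel edges. The functions that agree on parallel edges reduce the Neumann Laplacian $H$. On the even ones $H$ is $A_{\tilde p}$. On the odd ones it is the same operator with a Dirichlet condition at $0$, which has the same essential spectrum. On the orthogonal complement, $H$ is a sum of Dirichlet problems on edges whose lengths tend to zero, so its spectrum there is discrete. Hence $\ess(H)\subset E$.

As $H_0$ is essentially self-adjoint, the equation $-(\tilde pu')'=\lambda\tilde pu$ is in the limit point case at infinity. So one of its solutions defines a solution $\phi\notin L^2(\GG)$. Step 3 gives $\kappa(\phi)\le M_E(\lambda)$, and Theorem \ref{T:Martin} gives equality.
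\end{proof}

\begin{remark}
\begin{enumerate}
\item For a Neumann Laplacian on a graph of infinite volume with $0\notin E=\ess(H)$, Theorem \ref{T:Martin} applies to $\phi=1$. It gives
$$
\liminf_{r\to\infty}r^{-1}\log\operatorname{vol}B_r\ge2M_E(0)\ge2\sqrt{\inf E}.
$$
The inequality between the outer terms is the graph version of Brooks' bound \cite{Brooks}. The middle term improves on it by taking the gaps into account.
\item Theorem \ref{T:main} is optimal given one gap, and Theorem \ref{T:Martin} is optimal given the whole essential spectrum of a semibounded operator. We have not determined the optimal use of several gaps under Condition A. The graphs in Theorem \ref{T:sharp} do not satisfy that condition.
\end{enumerate}
\end{remark}

\end{document}
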